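\documentclass[11pt,letterpaper]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsthm,amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[totalwidth=480pt,totalheight=680pt]{geometry}
\usepackage{hyperref}

\theoremstyle{remark}
\newtheorem{assumptions}{Assumptions}[section]
\newtheorem{remark}[assumptions]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[assumptions]{Theorem}
\newtheorem{proposition}[assumptions]{Proposition}
\newtheorem{lemma}[assumptions]{Lemma}
\newtheorem{corollary}[assumptions]{Corollary}
\addtokomafont{disposition}{\normalfont\scshape}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Q}{\mathrm{Q}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{\LARGE Trajectorial Li--Yau estimates without curvature}
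\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\small\noindent\textsc{Abstract.}
The trajectorial approach to Otto calculus rests on the fact that the likelihood ratio of a Langevin--Smoluchowski diffusion is a martingale in reversed time. We show that this martingale has a second component: after an explicit Gaussian term is added, the derivative of the likelihood ratio with respect to $\log t$ is a backward martingale too. Averaging yields sharp estimates for the distribution of $t\,\partial_t\log p$, in convex order, in exponential moments, and in isoperimetric form. The estimates involve neither the dimension nor the potential, and they require no curvature bound and no functional inequality. They extend to every reversible Markov process, and among finite Markov chains they characterize reversibility. As applications, we find the narrowest cutoff window that a reversible process can have, we bound the Fisher--Rao action of an entropic gradient flow by its Wasserstein action, and we approximate the time reversal of an arbitrary Langevin--Smoluchowski diffusion by a small number of autonomous ones.

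\bigskip
\noindent\textit{MSC 2020 subject classifications:} Primary 60H30, 60G44; secondary 47D07, 60E15, 60J60, 94A17

\bigskip
\noindent\textit{Keywords and phrases:} Relative entropy, time reversal, convex order, Li--Yau inequality, Gaussian isoperimetry, Fisher information, cutoff
\end{abstract}

\tableofcontents

\section{Introduction}

We study the Langevin--Smoluchowski diffusion
\begin{equation}\label{sde}
\mathrm{d}X(t)=-\nabla\Psi\big(X(t)\big)\dd t+\mathrm{d}W(t),\qquad t\geqslant0,
\end{equation}
driven by an $n$-dimensional Brownian motion $W$. The law $P(t)$ of $X(t)$ has a density $p(t,\cdot)$, which solves the Fokker--Planck equation
\begin{equation}
\partial_tp=\operatorname{div}(p\,\nabla\Psi)+\tfrac12\Delta p .
\end{equation}
Jordan, Kinderlehrer and Otto \cite{JKO98} identified this equation as the gradient flow, in the quadratic Wasserstein metric, of the entropy relative to the Gibbs measure $\Q(\mathrm{d}x)=\mathrm{e}^{-2\Psi(x)}\dd x$. Karatzas, Schachermayer and Tschiderer \cite{KST20} derived the gradient flow property from an identity that holds along almost every trajectory. Their starting point was an observation of Fontbona and Jourdain \cite{FJ16}: the likelihood ratio $\mathrm{d}P(t)/\mathrm{d}\Q$, evaluated along the stationary diffusion, is a martingale in reversed time.

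That part of Otto calculus does not use the convexity of $\Psi$. The part that deals with the \textit{regularity} of the flow does. Let us recall two examples. For $\Psi\equiv0$, and more generally under non-negative Ricci curvature, Li and Yau \cite{LY86} proved that
\begin{equation}\label{ly}
|\nabla\log p|^2-2\,\partial_t\log p\leqslant n/t .
\end{equation}
For convex $\Psi$ and a Borel set $A$, Bakry and Ledoux \cite{BL96} proved the dimension-free bound
\begin{equation}\label{bl}
\Big|\nabla_x\,\Phi^{-1}\Big(\PP\big[X(t)\in A\,\big|\,X(0)=x\big]\Big)\Big|\leqslant1/\sqrt t ,
\end{equation}
where $\Phi$ is the standard normal distribution function. Curvature cannot be removed from such estimates. The variance form of \eqref{bl}, for instance, is equivalent to the convexity of $\Psi$; see \cite[Theorem 4.7.2]{BGL14}.

The purpose of this paper is to show that, \textit{in the direction of time}, there is a sharp Gaussian regularity theory that needs no curvature. Relative entropy takes the place of dimension. The following statement is typical. If $P(0)\leqslant\mathrm{e}^K\Q$, then for every potential, in every dimension, and for every Borel set $A$,
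\begin{equation}\label{intro}
\big|t\,\zeta'(t)\big|\leqslant\tfrac12\sqrt{2K+\zeta(t)^2}+\tfrac32,\qquad\text{where}\quad\zeta(t)\coloneqq\Phi^{-1}\big(\PP[X(t)\in A]\big).
\end{equation}
Compare this with Brownian motion with unit drift, started at the origin, and the half-line $A=[m,\infty)$. In that case $\zeta(t)=(t-m)/\sqrt t$, so that $t\,\zeta'=\frac12\sqrt{2K+\zeta^2}$ at all times. Here $K=2m$ is the drop of $2\Psi$ between the starting point and $A$.

We work under the following conditions.

\begin{assumptions}[\textsf{Langevin--Smoluchowski diffusions}]\label{asL}\
\begin{enumerate}[label=(\roman*)]
\item The potential $\Psi\colon\R^n\to\R$ is smooth, and $\Q$ is a probability measure.
\item The initial law has a density $\ell_0$ with respect to $\Q$, and $\int\ell_0\log\ell_0\dd\Q<\infty$.
\end{enumerate}
\end{assumptions}

No bound on any derivative of $\Psi$ is imposed. Because $\Q$ is finite, the diffusion \eqref{sde} does not explode, and its transition semigroup is symmetric on $L^2(\Q)$; see \cite[Section 3.2]{BGL14}. Most of our results use only this last property.

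\begin{assumptions}[\textsf{Reversible Markov processes}]\label{asM}
The measure $\Q$ is a probability measure on a Polish space. The process $X$ is a Markov process whose transition kernels $(S_t)_{t\geqslant0}$ form a strongly continuous semigroup of self-adjoint operators on $L^2(\Q)$, with $S_t1=1$. The initial law satisfies condition (ii) of Assumptions \ref{asL}.
\end{assumptions}

These weaker assumptions also cover diffusions on manifolds and on fractals, reflecting diffusions, diffusions in infinite dimensions, and reversible Markov chains in continuous time.

\begin{remark}
Our estimates concern the time derivative only, and they hold in distribution rather than at every point. They therefore complement \eqref{ly} and \eqref{bl} and do not contain them.
\end{remark}

\subsection{Preview}

Section \ref{sec2} introduces the likelihood ratio, its derivative with respect to $\log t$, and a special function that governs both.

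Section \ref{sec3} contains the results. Theorem \ref{thmA} compares the time derivative with a Gaussian variable in convex order, and Theorem \ref{thmB} bounds its exponential moments. Behind them stand our two main results. Theorem \ref{thmT} constructs a two-dimensional backward martingale along the trajectories of \eqref{sde}. Theorem \ref{thmH} is an $H$-theorem for all reversible Markov processes, in which a Monge--Amp\`ere inequality replaces convexity. We then deduce \eqref{intro}, the bound on cutoff windows, and the applications to the Fisher--Rao metric and to time reversal.

Section \ref{sec4} supplies the remaining proofs. Section \ref{sec5} shows that the leading constants are optimal and that reversibility is necessary.

\section{The stochastic approach}\label{sec2}

We write $\PP$ for the law of the process started from $P(0)$, and $\QQ$ for its law when started from $\Q$. The generator of $(S_t)$ in $L^2(\Q)$ is denoted by $\LL$. Under Assumptions \ref{asL} we have $\LL=\frac12\Delta-\langle\nabla\Psi,\nabla\rangle$, and
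\begin{equation}\label{ibp}
\int f\,\LL g\dd\Q=-\frac12\int\langle\nabla f,\nabla g\rangle\dd\Q
\end{equation}
for $f\in H^1(\Q)$ and $g$ in the domain of $\LL$.

By symmetry, the \textit{likelihood ratio} and the \textit{relative entropy} are given by
\begin{equation}
\ell(t,\cdot)\coloneqq\frac{\mathrm{d}P(t)}{\mathrm{d}\Q}=S_t\ell_0,\qquad H(t)\coloneqq H\big(P(t)\,|\,\Q\big)=\E_\PP\big[\log\ell\big(t,X(t)\big)\big].
\end{equation}
We abbreviate $\ell_t=\ell(t,\cdot)$. Under Assumptions \ref{asL} the function $\ell$ is smooth and strictly positive on $(0,\infty)\times\R^n$. The martingale property found in \cite{FJ16} reads
\begin{equation}\label{fj}
\E_\QQ\big[\ell\big(s,X(s)\big)\,\big|\,X(r),\ r\geqslant t\big]=\ell\big(t,X(t)\big),\qquad0\leqslant s\leqslant t .
\end{equation}
It implies the classical $H$-theorem: $\int U(\ell_t)\dd\Q$ is non-increasing in $t$ for every convex function $U$.

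We want a similar statement for the time derivative. For a bounded function $f$, the spectral theorem shows that $t\mapsto S_tf$ is smooth from $(0,\infty)$ into the domain of $\LL$. We call
\begin{equation}\label{pair}
u_t\coloneqq S_tf,\qquad w_t\coloneqq t\,\partial_tu_t=t\,\LL S_tf\quad(t>0),\qquad w_0\coloneqq0
\end{equation}
the \textit{pair generated by} $f$. It solves the system
\begin{equation}\label{system}
\partial_tu=\LL u,\qquad\partial_tw=\LL w+\LL u .
\end{equation}
The factor $t$ makes the initial value of $w$ harmless. The price is the source term $\LL u$, which destroys the martingale property. The next lemma extends \eqref{pair} to initial data of finite entropy; it is proved in Subsection \ref{secapprox}.

\begin{lemma}\label{approx}
Under Assumptions \textnormal{\ref{asM}}, the map $t\mapsto\ell_t$ is continuously differentiable from $(0,\infty)$ into $L^1(\Q)$. Set $w_t\coloneqq t\,\partial_t\ell_t$ and $w_0\coloneqq0$. Then the pairs generated by
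\begin{equation}\label{fk}
f_k\coloneqq\min(\ell_0,k)+1/k,\qquad k\in\mathbb N,
\end{equation}
converge to $(\ell_t,w_t)$ in $L^1(\Q)$, uniformly in $t\geqslant0$.
\end{lemma}

Our object of interest is the \textit{temporal score}
\begin{equation}
\Theta(t)\coloneqq\frac{w_t}{\ell_t}\big(X(t)\big),
\end{equation}
which is defined $\PP$-almost surely and has mean zero. For the diffusion \eqref{sde} it equals $t\,\partial_t\log p(t,X(t))$, and so it does not refer to the potential.

One more ingredient is needed. The Gaussian isoperimetric profile $\mathcal I=\varphi\circ\Phi^{-1}$, where $\varphi=\Phi'$, solves $\mathcal I\,\mathcal I''=-1$. We shall use the solutions of this equation with the opposite sign. They are constructed in Appendix \ref{app}.

\begin{lemma}\label{chi}
For every $\kappa>0$ there is a smooth, even, convex function $\chi=\chi_\kappa\colon\R\to[\kappa,\infty)$ with
\begin{equation}\label{ode}
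\chi\,\chi''=\tfrac14,\qquad\chi(0)=\kappa .
\end{equation}
It satisfies
\begin{equation}\label{chibound}
\chi_\kappa(u)\leqslant\kappa+u\,\Big(\sqrt{\tfrac12\log(1+u/\kappa)}+\tfrac15\Big),\qquad u\geqslant0 .
\end{equation}
\end{lemma}

\section{The theorems}\label{sec3}

Throughout, $Z$ denotes a standard normal random variable that is independent of $X$. We fix $\kappa>0$ and write $\chi=\chi_\kappa$.

\begin{theorem}[\textsf{Gaussian comparison}]\label{thmA}
Under Assumptions \textnormal{\ref{asM}}, the random vectors
\begin{equation}\label{V}
V(t)\coloneqq\Big(\ell_t\big(X(t)\big)\,,\ w_t\big(X(t)\big)+\chi\big(\ell_t(X(t))\big)\,Z\Big),\qquad t\geqslant0,
\end{equation}
are $\QQ$-integrable and decrease in convex order. That is, the function $t\mapsto\E_\QQ[U(V(t))]$ is non-increasing on $[0,\infty)$ for every convex function $U\colon\R^2\to\R$.
\end{theorem}

The first coordinate of \eqref{V} gives back the classical $H$-theorem. To see what the second adds, suppose that $\ell_0>0$ and take for $U$ a maximum of linear functions. Jensen's inequality in the variable $Z$ and monotone convergence then give
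\begin{equation}\label{cx}
\E_\PP\big[\phi\big(\Theta(t)\big)\big]\leqslant\E_\PP\bigg[\phi\bigg(\frac{\chi(\ell_0)}{\ell_0}\big(X(0)\big)\,Z\bigg)\bigg]\qquad\text{for every convex }\phi\colon\R\to\R .
\end{equation}
Thus the temporal score is dominated, at all times, by a centered Gaussian variable with a random variance. By \eqref{chibound}, this variance is at most about $\frac12\log\ell_0(X(0))$ when $\ell_0(X(0))$ is large. For exponential moments the same principle holds without any correction term.

\begin{theorem}[\textsf{Exponential Li--Yau inequality}]\label{thmB}
Under Assumptions \textnormal{\ref{asM}}, we have for all $t>0$ and $\theta\in\R$
\begin{equation}\label{exp}
\E_\PP\Big[\exp\Big(\theta\,\Theta(t)+\tfrac{\theta^2}{4}\log\ell\big(t,X(t)\big)\Big)\Big]\leqslant\E_\PP\Big[\exp\Big(\tfrac{\theta^2}{4}\log\ell\big(0,X(0)\big)\Big)\Big].
\end{equation}
Equivalently, for every $r\in[1,\infty)$,
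\begin{equation}\label{expr}
\int\ell_t^{\,r}\,\exp\Big(\pm2\sqrt{r-1}\;t\,\partial_t\log\ell_t\Big)\dd\Q\leqslant\int\ell_0^{\,r}\dd\Q ,
\end{equation}
where the integral on the left extends over $\{\ell_t>0\}$.
\end{theorem}

To our knowledge both theorems are new. Let us describe the closest earlier work.

The second moment of $\Theta(t)$ has been studied in stochastic thermodynamics. The bound
\begin{equation}\label{tur}
\E_\PP\big[\Theta(t)^2\big]\leqslant\tfrac12\big(H(0)-H(t)\big)
\end{equation}
is a form of the thermodynamic uncertainty relation of Koyuk and Seifert \cite{KS20}; see also \cite{LGU20}. Nishiyama and Hasegawa \cite{NH25} state it for the temporal Fisher information of diffusions and of jump processes. The idea that the dissipated entropy pays for a change of clock comes from this literature. Inequality \eqref{tur} is the term of order $\theta^2$ in \eqref{exp}. It says nothing about higher moments or Gaussian tails, and it does not give the sharp constants of Subsection \ref{secconseq}.

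On the side of analysis, Stein \cite{Ste70} proved that symmetric Markov semigroups are analytic on $L^r$ for $1<r<\infty$. Liskevich and Perelmuter \cite{LP95} found the angle, whose sine is $2\sqrt{r-1}/r$. This yields $\|w_t\|_r\leqslant\frac{r}{2\sqrt{r-1}}\|\ell_0\|_r$. The same constant appears in \eqref{expr}, but the linear estimate does not control the quotient $w_t/\ell_t$ where $\ell_t$ is small. Comparisons between different times for symmetric kernels in discrete time are due to Sa\u{g}lam \cite{Sag18}. The recent paper \cite{LYD26} derives pointwise Li--Yau inequalities without curvature, assuming instead Harnack and gradient estimates.

\subsection{Main results}

Our first main result is the trajectorial version of Theorem \ref{thmA}. Fix $T>0$. Let $\mathcal F(t)$ be generated by $X(r)$, $0\leqslant r\leqslant t$, and let $\mathcal G(t)$ be generated by $Z$ and $X(r)$, $t\leqslant r\leqslant T$. Both are augmented by the null sets of $\QQ$. Then $(\mathcal G(t))_{0\leqslant t\leqslant T}$ is the backward filtration of \cite{KST20}, enlarged by $Z$.

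\begin{theorem}[\textsf{The two-dimensional backward martingale}]\label{thmT}
Under Assumptions \textnormal{\ref{asL}}, suppose that $\ell_0$ is bounded. For $0\leqslant s\leqslant t\leqslant T$ define
\begin{equation}\label{cR}
c(t)\coloneqq\frac{\nabla\ell_t}{2\,\chi(\ell_t)}\big(X(t)\big)\quad(t>0),\qquad R(s,t)\coloneqq\exp\Big(-\frac12\int_s^t|c(r)|^2\dd r\Big),
\end{equation}
and
\begin{equation}\label{Zt}
Z(t)\coloneqq R(t,T)\,Z-\int_t^TR(t,r)\,\big\langle c(r),\mathrm{d}W(r)\big\rangle .
\end{equation}
Then the following assertions hold under $\QQ$.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item For each $t\in[0,T]$, the random variable $Z(t)$ is standard normal and independent of $\mathcal F(t)$.
\item The process
\begin{equation}\label{M}
M(t)\coloneqq\Big(\ell_t\big(X(t)\big)\,,\ w_t\big(X(t)\big)+\chi\big(\ell_t(X(t))\big)\,Z(t)\Big),\qquad0\leqslant t\leqslant T,
\end{equation}
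is a square-integrable martingale in reversed time: $\E_\QQ[M(s)\,|\,\mathcal G(t)]=M(t)$ for $s\leqslant t$.
\end{enumerate}
\end{theorem}

By (i), the vector $M(t)$ has the same law as $V(t)$. In this setting Theorem \ref{thmA} therefore follows from (ii) and Jensen's inequality. Note that \eqref{Zt} is an It\^o integral in the \textit{forward} direction of time. Seen in the backward direction it has a drift, and this drift cancels the source term in \eqref{system}.

Our second main result needs neither gradients nor continuous paths.

\begin{theorem}[\textsf{The $H$-theorem for the pair}]\label{thmH}
Let $(S_t)$ be as in Assumptions \textnormal{\ref{asM}}, let $J$ be a compact interval, and let $B=B(u,w)$ be of class $\mathcal C^2$ on $J\times\R$. Suppose that, at every point of this strip,
\begin{equation}\label{MA}
a^2B_{uu}+2ab\,B_{uw}+b^2B_{ww}\geqslant\tfrac14\,a^2B_{ww}\qquad\text{for all }a,b\in\R .
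\end{equation}
If $(u_t,w_t)$ is the pair generated by a function $f$ with values in $J$, then
\begin{equation}
[0,\infty)\ni t\longmapsto\int B(u_t,w_t)\dd\Q
\end{equation}
is non-increasing.
\end{theorem}

\begin{remark}
Condition \eqref{MA} says that $B$ is convex and satisfies the Monge--Amp\`ere inequality
\[
4\det D^2B\geqslant(B_{ww})^2 .
\]
The search for functions whose Hessian is compatible with a diffusion matrix is a known method. It is used for cross-diffusion systems in \cite{Jue15} and for symmetric semigroups in \cite{CD17}. Under curvature conditions, Ivanisvili and Volberg \cite{IV18} derive functional inequalities from a different Monge--Amp\`ere inequality, and Barthe and Maurey \cite{BM00} prove Gaussian isoperimetry by martingales. Our contribution is the application to the system \eqref{system}, the solutions of \eqref{MA} given below, and the martingale \eqref{M}.
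\end{remark}

\subsection{Important consequences}\label{secconseq}

We first deduce the two theorems stated at the beginning of this section. We write $B''$ for the left-hand side of \eqref{MA}, the second derivative of $B$ in the direction $(a,b)$.

\begin{proof}[Proof of Theorem \textnormal{\ref{thmA}} from Theorem \textnormal{\ref{thmH}}]\

\smallskip
\noindent\fbox{\textsf{Step 1.}} Let $U$ be smooth and convex, with bounded derivatives of first and second order. Put
\[
B(u,w)\coloneqq\E\big[U\big(u,w+\chi(u)Z\big)\big].
\]
With the vector $\eta\coloneqq(a,\,b+a\chi'(u)Z)$ we have
\[
B''=\E\big[\langle\eta,D^2U\,\eta\rangle\big]+a^2\chi''(u)\,\E\big[Z\,\partial_2U\big].
\]
The first term is non-negative. Gaussian integration by parts gives $\E[Z\,\partial_2U]=\chi(u)\,B_{ww}$, so by \eqref{ode} the second term equals $\frac14a^2B_{ww}$. Hence \eqref{MA} holds.

Every Lipschitz convex function is a uniform limit of functions $U$ of this kind. Theorem \ref{thmH} therefore shows that
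\begin{equation}\label{bdd}
t\longmapsto\int\E\big[U\big(u_t,w_t+\chi(u_t)Z\big)\big]\dd\Q\quad\text{is non-increasing}
\end{equation}
whenever $U$ is convex and Lipschitz and the pair is generated by a bounded function. This step has not used Lemma \ref{approx}.

\smallskip
\noindent\fbox{\textsf{Step 2.}} We apply \eqref{bdd} to the functions $f_k$ of \eqref{fk}. We have $S_tf_k\to\ell_t$ almost everywhere and $\chi(S_tf_k)\leqslant\chi(\ell_t+1)$. The last function is integrable, by Jensen's inequality, \eqref{chibound}, and the finiteness of $H(0)$. Together with Lemma \ref{approx}, this shows that the approximating vectors converge to $V(t)$ in $L^1$. The assertion follows for Lipschitz $U$. An arbitrary convex function is an increasing limit of Lipschitz convex functions, and monotone convergence completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \textnormal{\ref{thmB}} from Theorem \textnormal{\ref{thmH}}]
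For $u>0$ set
\begin{equation}\label{ag}
g\coloneqq w/u,\qquad\alpha\coloneqq a/u,\qquad\gamma\coloneqq(b-ga)/u .
\end{equation}
In the direction $(a,b)$, the first two derivatives of $\log u$ are $\alpha$ and $-\alpha^2$. Those of $g$ are $\gamma$ and $-2\alpha\gamma$. For $B(u,w)\coloneqq u^r\,\mathrm{e}^{\theta w/u}$ we obtain
\[
\frac{B''}{B}=(r\alpha+\theta\gamma)^2-r\alpha^2-2\theta\alpha\gamma=\big((r-1)\alpha+\theta\gamma\big)^2+(r-1)\,\alpha^2 ,
\]
whereas $\frac14a^2B_{ww}/B=\frac14\theta^2\alpha^2$. Thus \eqref{MA} holds for $r=1+\theta^2/4$, and Theorem \ref{thmH} gives \eqref{expr} for the initial data $f_k$. We may assume that $\ell_0\in L^r(\Q)$. Then the right-hand sides converge as $k\to\infty$. On the left we use Lemma \ref{approx} and Fatou's lemma.
\end{proof}

We now come to the inequality announced in the introduction.

\begin{corollary}[\textsf{Gaussian isoperimetry in time}]\label{iso}
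Under Assumptions \textnormal{\ref{asM}}, suppose that $\ell_0\leqslant\mathrm{e}^K$. For every Borel set $A$, the inequality \eqref{intro} holds at each time $t>0$ with $0<\PP[X(t)\in A]<1$.
\end{corollary}

\begin{proof}
Fix such a time and write $\zeta=\zeta(t)$. We choose
\[
\kappa\coloneqq\varphi(\zeta),\qquad\sigma\coloneqq\sqrt{\tfrac12\log\big(1+\mathrm{e}^K/\kappa\big)}+\tfrac15,\qquad U(u,v)\coloneqq(v+\sigma\zeta u)^+ .
\]
Restricting the expectation to the event $\{X(t)\in A\}$ gives
\[
\E_\QQ\big[U(V(t))\big]\geqslant\int_A(w_t+\sigma\zeta\,\ell_t)\dd\Q=\varphi(\zeta)\,t\,\zeta'(t)+\sigma\zeta\,\Phi(\zeta).
\]
For every real $m$, the function $\rho\mapsto\E[(\rho Z+m)^+]$ is non-decreasing on $[0,\infty)$, with slope at most $1/\sqrt{2\pi}$. By \eqref{chibound} we have $\chi_\kappa(\ell_0)\leqslant\kappa+\sigma\ell_0$. Consequently
\[
\E_\QQ\big[U(V(0))\big]\leqslant\sigma\,\E\big[(Z+\zeta)^+\big]+\frac{\kappa}{\sqrt{2\pi}}=\sigma\,\varphi(\zeta)+\sigma\zeta\,\Phi(\zeta)+\frac{\varphi(\zeta)}{\sqrt{2\pi}} .
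\]
Theorem \ref{thmA} now yields $t\,\zeta'(t)\leqslant\sigma+1/\sqrt{2\pi}$. Since $K\geqslant0$, we have $1+\mathrm{e}^K/\kappa\leqslant(1+\sqrt{2\pi})\,\mathrm{e}^{K+\zeta^2/2}$, and therefore $\sigma\leqslant\frac12\sqrt{2K+\zeta^2}+1$. This proves the upper bound on $t\,\zeta'(t)$. The lower bound follows on replacing $A$ by its complement.
\end{proof}

\begin{corollary}[\textsf{The speed in total variation}]\label{tv}
Under Assumptions \textnormal{\ref{asM}}, we have for all $t>0$
\begin{equation}\label{tveq}
t\,\|\partial_t\ell_t\|_{L^1(\Q)}\leqslant\sqrt{H(0)/\pi}+2 .
\end{equation}
\end{corollary}

\begin{proof}
Theorem \ref{thmA}, with $U(u,v)=|v|$ and $\kappa=1$, bounds the left-hand side by $\sqrt{2/\pi}\int\chi_1(\ell_0)\dd\Q$. We have $\int\ell_0\log(1+\ell_0)\dd\Q\leqslant H(0)+1$. Hence \eqref{chibound} and Jensen's inequality give
\[
\int\chi_1(\ell_0)\dd\Q\leqslant\tfrac65+\sqrt{\tfrac12\big(H(0)+1\big)}\leqslant2+\sqrt{H(0)/2}.\qedhere
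\]
\end{proof}

A sequence of Markov processes has a \textit{cutoff} if the distance
\[
d(t)\coloneqq\sup_A\big|P(t)[A]-\Q[A]\big|
\]
falls from nearly $1$ to nearly $0$ during a window that is short compared with the elapsed time. Under non-negative curvature, Salez \cite{Sal25} has bounded this window from above. The next result bounds it from below for all reversible processes.

\begin{corollary}[\textsf{The narrowest cutoff window}]\label{cutoff}
Under Assumptions \textnormal{\ref{asM}}, suppose that $\ell_0\leqslant\mathrm{e}^K$ with $K\geqslant1$. Let $0<\varepsilon<\frac12$ and $z\coloneqq\Phi^{-1}(1-\varepsilon)$. If $0<s<t$ satisfy $d(s)\geqslant1-\varepsilon$ and $d(t)\leqslant\varepsilon$, then
\begin{equation}\label{window}
\log\frac ts\geqslant\frac{4z}{3+\sqrt{2K+z^2}} .
\end{equation}
\end{corollary}

\begin{proof}
By the triangle inequality there is a set $A$ for which $y(r)\coloneqq P(r)[A]$ changes by at least $1-2\varepsilon$ between the times $s$ and $t$. Corollary \ref{iso} states that $|r\,y'(r)|\leqslant\upsilon(y(r))$ whenever $0<y(r)<1$, where
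\[
\upsilon\big(\Phi(\zeta)\big)\coloneqq\tfrac12\,\varphi(\zeta)\,\big(3+\sqrt{2K+\zeta^2}\,\big).
\]
So $\log(t/s)$ is at least the integral of $1/\upsilon$ over some subinterval of $(0,1)$ of length $1-2\varepsilon$. For $K\geqslant1$, the displayed expression decreases in $|\zeta|$. The integral is therefore smallest for the interval $[\varepsilon,1-\varepsilon]$, where it equals $\int_{-z}^z2\,(3+\sqrt{2K+\zeta^2})^{-1}\dd\zeta$.
\end{proof}

For a reversible chain on a finite set one may take $K=\max\{1,\log(1/\min_x\Q[\{x\}])\}$, whatever the initial state and the jump rates. Proposition \ref{sharp1} shows that \eqref{window} is attained asymptotically as $K\to\infty$, for every $\varepsilon$.

\begin{corollary}[\textsf{The Fisher--Rao action}]\label{fr}
Under Assumptions \textnormal{\ref{asM}}, the inequality \eqref{tur} holds for every $t>0$. Moreover, for every $T>0$,
\begin{equation}\label{lp}
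\int_0^T\E_\PP\big[\Theta(t)^2\big]\,\frac{\mathrm{d}t}{t}\leqslant H(0)-H(T).
\end{equation}
\end{corollary}

The proof is in Subsection \ref{secfr}. Inequality \eqref{lp} does not follow by integrating \eqref{tur}, since that would lose a logarithmic factor.

\begin{remark}
The quantity $\E_\PP[\Theta(t)^2]/t^2$ is the squared speed $|P'(t)|_{\mathrm{FR}}^2$ of the curve $P(\cdot)$ in the Fisher--Rao metric. In the setting of \cite[Theorem 3.1]{KST20}, the Wasserstein speed satisfies $2\,|P'(t)|_{W_2}^2=-H'(t)$ for almost every $t$. So \eqref{lp} compares the two geometries along the gradient flow:
\[
\int_0^Tt\,|P'(t)|_{\mathrm{FR}}^2\dd t\leqslant2\int_0^T|P'(t)|_{W_2}^2\dd t .
\]
\end{remark}

\subsection{Ramifications}

We return to the diffusion \eqref{sde}. Under $\PP$, its time reversal $\overline X(s)\coloneqq X(T-s)$ solves
\begin{equation}\label{rev}
\mathrm{d}\overline X(s)=\big(\nabla\log\ell_{T-s}-\nabla\Psi\big)\big(\overline X(s)\big)\dd s+\mathrm{d}\overline W(s),\qquad0\leqslant s<T,
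\end{equation}
for a Brownian motion $\overline W$. This follows from \eqref{fj} and Girsanov's theorem; see \cite{HP86} and \cite[Section 4]{KST20}. We ask how fast the drift in \eqref{rev} varies in time. For probability measures $P,\widetilde P$ with smooth positive densities $p,\widetilde p$, let
\[
I(P\,|\,\widetilde P)\coloneqq\int\big|\nabla\log(p/\widetilde p\,)\big|^2\,p\dd x
\]
be the relative Fisher information.

\begin{proposition}[\textsf{Regularity of the score in $\log t$}]\label{score}
Under Assumptions \textnormal{\ref{asL}}, we have for all $T,\lambda>0$
\begin{equation}\label{scoreeq}
\int_0^TI\big(P(t)\,|\,P(\lambda t)\big)\dd t\leqslant2\,\Big(1-\frac1\lambda\Big)^2\big(H(0)-H(T)\big).
\end{equation}
\end{proposition}

The proof, given in Subsection \ref{secscore}, applies to one flow run at two speeds the entropy computation that \cite{BRS16} uses to compare two Fokker--Planck equations.

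Now let $0<\delta<T$, and let $\tau\colon[\delta,T]\to(0,\infty)$ be a step function. Replace $\ell_{T-s}$ in \eqref{rev} by $\ell_{\tau(T-s)}$. On each step the result is an autonomous Langevin--Smoluchowski diffusion, with potential $\Psi-\log\ell_\tau$. If $\ell_0\in L^2(\Q)$, its Gibbs measure $\ell_\tau^2\,\Q$ is finite, so it does not explode. Denote by $\overline\PP^{\,\tau}$ the law of this process on $[0,T-\delta]$ when started from $P(T)$, and by $\overline\PP$ the law of $\overline X$ on the same interval.

\begin{corollary}[\textsf{Time reversal by autonomous diffusions}]\label{frozen}
Under Assumptions \textnormal{\ref{asL}}, suppose that $\ell_0\in L^2(\Q)$. For every integer $N\geqslant2$ there is a step function $\tau$ with at most $N$ steps such that
\begin{equation}
H\big(\overline\PP\,\big|\,\overline\PP^{\,\tau}\big)\leqslant\frac{H(0)\,\log^2(T/\delta)}{3\,(N-1)^2} .
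\end{equation}
\end{corollary}

\begin{proof}
Girsanov's theorem, applied up to the exit times from large balls, gives
\begin{equation}\label{girs}
H\big(\overline\PP\,\big|\,\overline\PP^{\,\tau}\big)\leqslant\frac12\int_\delta^TI\big(P(t)\,|\,P(\tau(t))\big)\dd t .
\end{equation}
Put $h\coloneqq\log(T/\delta)/(N-1)$, and let $\eta$ be uniformly distributed on $[0,1]$. Let $\tau(t)$ be the smallest number of the form $\mathrm{e}^{h(j+\eta)}$, $j\in\mathbb Z$, that is at least $t$. Then $\tau$ has at most $N$ steps. For each $t$, the variable $\log(\tau(t)/t)$ is uniformly distributed on $[0,h]$. By Fubini's theorem and \eqref{scoreeq}, the right-hand side of \eqref{girs} has mean at most
\[
\frac{H(0)}{h}\int_0^h(1-\mathrm{e}^{-\rho})^2\dd\rho\leqslant\frac{H(0)\,h^2}{3}.
\]
Some value of $\eta$ does at least as well as the mean.
\end{proof}

In the language of score-based generative models \cite{SSK21}, a number of noise levels of order $\sqrt{H(0)}\,\log(T/\delta)$ suffices for a fixed accuracy, for every noising potential. This statement concerns the time argument of the score. It does not include the error made in simulating each autonomous piece.

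\section{Details and proofs}\label{sec4}

\subsection{The proof of Theorem \ref{thmT}}

All expectations in this subsection are taken under $\QQ$. From \eqref{ibp} and $\chi\geqslant\kappa$ we obtain
\[
\E\int_0^T|c(r)|^2\dd r\leqslant\frac1{4\kappa^2}\int_0^T\!\!\int|\nabla\ell_r|^2\dd\Q\dd r\leqslant\frac{1}{4\kappa^2}\int\ell_0^2\dd\Q<\infty .
\]
So the quantities in \eqref{cR} and \eqref{Zt} are well defined. For $s\leqslant t$ we abbreviate
\[
N(s,t)\coloneqq\int_s^tR(s,r)\,\big\langle c(r),\mathrm{d}W(r)\big\rangle,\qquad Y(t)\coloneqq\chi\big(\ell_t(X(t))\big).
\]
The process $Y$ is bounded. By \eqref{sde}, both $R(s,t)$ and $N(s,t)$ are functions of the path of $X$ on $[s,t]$. In particular, $Z(t)$ is $\mathcal G(t)$-measurable.

\medskip
\noindent\fbox{\textsf{Step 1.}} We prove (i). The martingale $N(t,\cdot)$ has quadratic variation
\[
\int_t^rR(t,\rho)^2\,|c(\rho)|^2\dd\rho=1-R(t,r)^2\leqslant1,\qquad t\leqslant r\leqslant T .
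\]
Integrating out $Z$, we find for $\xi\in\R$ that
\[
\E\big[\mathrm{e}^{\mathrm{i}\xi Z(t)}\,\big|\,\mathcal F(T)\big]=\mathrm{e}^{-\xi^2/2}\,\exp\Big(-\mathrm{i}\xi N(t,T)+\tfrac{\xi^2}2\big(1-R(t,T)^2\big)\Big).
\]
The last factor is the terminal value of a bounded exponential martingale that equals $1$ at time $t$. Hence $\E[\mathrm{e}^{\mathrm{i}\xi Z(t)}\,|\,\mathcal F(t)]=\mathrm{e}^{-\xi^2/2}$, which is (i). Since $w_t\in L^2(\Q)$, it also follows that $M(t)$ is square-integrable.

\medskip
\noindent\fbox{\textsf{Step 2.}} We claim that
\begin{equation}\label{step2}
\E\big[Y(s)\,R(s,t)\,\big|\,X(t)\big]=Y(t),\qquad0\leqslant s\leqslant t .
\end{equation}
The equation $\partial_t\ell=\LL\ell$, the chain rule and \eqref{ode} give
\[
(\LL-\partial_t)\,\chi(\ell)=\tfrac12\,\chi''(\ell)\,|\nabla\ell|^2=\tfrac12\,\Big|\frac{\nabla\ell}{2\,\chi(\ell)}\Big|^2\chi(\ell).
\]
Under $\QQ$, the reversed process $\rho\mapsto X(t-\rho)$ is again a diffusion with generator $\LL$. By It\^o's formula, $\rho\mapsto Y(t-\rho)\,R(t-\rho,t)$ is a local martingale on $[0,t)$ in the filtration of this process. It is bounded, so \eqref{step2} holds for $s>0$. By \eqref{fj},
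\[
\E\big[\,|\ell_s(X(s))-\ell_0(X(0))|^2\,\big]=\int\ell_0^2\dd\Q-\int\ell_s^2\dd\Q\longrightarrow0\qquad\text{as }s\downarrow0 .
\]
Thus \eqref{step2} extends to $s=0$.

\medskip
\noindent\fbox{\textsf{Step 3.}} We claim that
\begin{equation}\label{step3}
\E\big[Y(s)\,N(s,t)\,\big|\,X(t)\big]=-(t-s)\,\LL\ell_t\big(X(t)\big),\qquad0\leqslant s<t .
\end{equation}
Let $\phi\in\mathcal C_c^\infty(\R^n)$. It\^o's formula, applied to the bounded martingale $r\mapsto S_{t-r}\phi(X(r))$, gives
\[
\phi\big(X(t)\big)=S_{t-s}\phi\big(X(s)\big)+\int_s^t\big\langle\nabla S_{t-r}\phi\big(X(r)\big),\mathrm{d}W(r)\big\rangle .
\]
We use, in this order, the It\^o isometry, the identity \eqref{step2} at time $r$, and the formula \eqref{ibp}:
\begin{align*}
\E\big[\phi(X(t))\,Y(s)\,N(s,t)\big]
&=\int_s^t\E\Big[Y(s)\,R(s,r)\,\big\langle c(r),\nabla S_{t-r}\phi(X(r))\big\rangle\Big]\dd r\\
&=\int_s^t\frac12\int\langle\nabla\ell_r,\nabla S_{t-r}\phi\rangle\dd\Q\dd r\\
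&=-\int_s^t\!\!\int\LL\ell_r\;S_{t-r}\phi\dd\Q\dd r .
\end{align*}
By symmetry, the inner integral in the last line equals $\int\phi\,\LL\ell_t\dd\Q$ for every $r$. This proves \eqref{step3}.

\medskip
\noindent\fbox{\textsf{Step 4.}} We prove (ii). For the first coordinate this is \eqref{fj}. Let $s<t$. From \eqref{Zt} we have $Z(s)=R(s,t)\,Z(t)-N(s,t)$. The second coordinate of $M(s)$ is therefore
\[
w_s\big(X(s)\big)+Y(s)\,R(s,t)\,Z(t)-Y(s)\,N(s,t).
\]
By the Markov property, conditioning an $\mathcal F(t)$-measurable variable on $\mathcal G(t)$ is the same as conditioning it on $X(t)$. Reversibility gives $\E[w_s(X(s))\,|\,X(t)]=S_{t-s}w_s(X(t))=s\,\LL\ell_t(X(t))$. With \eqref{step2} and \eqref{step3}, the conditional expectation of the displayed expression given $\mathcal G(t)$ is
\[
s\,\LL\ell_t\big(X(t)\big)+Y(t)\,Z(t)+(t-s)\,\LL\ell_t\big(X(t)\big)=w_t\big(X(t)\big)+Y(t)\,Z(t).
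\]
This is the second coordinate of $M(t)$.\qed

\subsection{The proof of Theorem \ref{thmH}}\label{secH}

Reversibility enters through the following standard symmetrization.

\begin{lemma}\label{mono}
Let $F=(F_1,F_2)$ be a $\mathcal C^1$ vector field on a compact rectangle in $\R^2$, with $\langle\xi,DF\,\xi\rangle\geqslant0$ everywhere and for all $\xi\in\R^2$. Let $u,w$ belong to the domain of $\LL$, and let $(u,w)$ take its values in the rectangle. Then
\[
\int\big(F_1(u,w)\,\LL u+F_2(u,w)\,\LL w\big)\dd\Q\leqslant0 .
\]
\end{lemma}

\begin{proof}
Integration along segments gives $\langle F(\xi)-F(\xi'),\xi-\xi'\rangle\geqslant0$ for any two points of the rectangle. Write $G=(u,w)$. For $h>0$ the measure $\Q(\mathrm{d}x)\,S_h(x,\mathrm{d}y)$ is symmetric in $(x,y)$, so
\[
\int\langle F(G),S_hG-G\rangle\dd\Q=-\frac12\iint\big\langle F(G(y))-F(G(x)),\,G(y)-G(x)\big\rangle\,S_h(x,\mathrm{d}y)\,\Q(\mathrm{d}x)\leqslant0 .
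\]
Divide by $h$ and let $h\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem \textnormal{\ref{thmH}}]\

\smallskip
\noindent\fbox{\textsf{Step 1.}} Suppose first that $f$ lies in the domain of $\LL$ and that $\LL f$ is bounded. Then $w_t=t\,S_t\LL f$. On bounded time intervals the pair therefore stays in a compact rectangle, on which $\nabla B$ is Lipschitz. The pair is continuous in $L^2(\Q)$ for $t\geqslant0$ and continuously differentiable for $t>0$. By \eqref{system},
\begin{equation}\label{ddt}
\frac{\mathrm{d}}{\mathrm{d}t}\int B(u_t,w_t)\dd\Q=\int\big((B_u+B_w)\,\LL u_t+B_w\,\LL w_t\big)\dd\Q .
\end{equation}
For the field $F=(B_u+B_w,\,B_w)$ and $\xi=(a,b)$, put $\bar b\coloneqq b+a/2$. Then
\begin{align*}
\langle\xi,DF\,\xi\rangle&=a^2B_{uu}+a(a+2b)\,B_{uw}+b(a+b)\,B_{ww}\\
&=a^2B_{uu}+2a\bar b\,B_{uw}+\bar b^2B_{ww}-\tfrac14a^2B_{ww}.
\end{align*}
This is non-negative by \eqref{MA}. Lemma \ref{mono} shows that the derivative \eqref{ddt} is non-positive.

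\smallskip
\noindent\fbox{\textsf{Step 2.}} For general $f$, consider the Markov operators $A_\varepsilon\coloneqq\varepsilon^{-1}\int_0^\varepsilon S_r\dd r$. The function $A_\varepsilon f$ takes values in $J$, and $\LL A_\varepsilon f=(S_\varepsilon f-f)/\varepsilon$ is bounded. It generates the pair $(A_\varepsilon u_t,A_\varepsilon w_t)$. Since $B$ is convex, Step 1 and Jensen's inequality give for $s\leqslant t$
\[
\int B(A_\varepsilon u_t,A_\varepsilon w_t)\dd\Q\leqslant\int B(A_\varepsilon u_s,A_\varepsilon w_s)\dd\Q\leqslant\int B(u_s,w_s)\dd\Q .
\]
As $\varepsilon\downarrow0$, the pair on the left converges to $(u_t,w_t)$ in $L^2(\Q)$. We subtract an affine minorant from $B$ and conclude by Fatou's lemma.
\end{proof}

\subsection{The proof of Lemma \ref{approx}}\label{secapprox}

Take $U(u,v)=|v|$ in \eqref{bdd}. For every bounded $f$ and every $\kappa>0$ this gives
\[
\sup_{t>0}\,\|t\,\LL S_tf\|_{L^1(\Q)}\leqslant\int\chi_\kappa(f)\dd\Q .
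\]
For $j>k$ we apply this to $f=\min(\ell_0,j)-\min(\ell_0,k)$, which lies between $0$ and $(\ell_0-k)^+$. As $\LL$ annihilates constants, we obtain
\[
\sup_{t>0}\,\|t\,\LL S_tf_j-t\,\LL S_tf_k\|_{L^1(\Q)}\leqslant\int\chi_\kappa\big((\ell_0-k)^+\big)\dd\Q .
\]
By \eqref{chibound} and dominated convergence, the right-hand side tends to $\kappa$ as $k\to\infty$. Since $\kappa$ is arbitrary, the functions $t\,\LL S_tf_k$ form a Cauchy sequence in $L^1(\Q)$, uniformly in $t$. Also $S_tf_k\to\ell_t$ in $L^1(\Q)$, uniformly in $t$. Hence the limit $t\mapsto\ell_t$ is continuously differentiable on $(0,\infty)$, and its derivative is the limit of the derivatives.\qed

\subsection{The proof of Corollary \ref{fr}}\label{secfr}

For $\beta>0$ let $B(u,w)\coloneqq u\log u+\beta\,w^2/u$. In the notation \eqref{ag},
\[
B''=u\,(\alpha^2+2\beta\gamma^2),\qquad\tfrac14a^2B_{ww}=\tfrac12\beta\,u\,\alpha^2 .
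\]
Thus \eqref{MA} holds for $\beta=2$, and Theorem \ref{thmH} gives \eqref{tur} for the initial data $f_k$.

For \eqref{lp} we take $\beta=\frac12$, so that $B_w=w/u$. Let the pair be generated by $A_\varepsilon f_k$. Then $t^{-1}\int w_t^2/u_t\dd\Q=\int B_w\,\LL u_t\dd\Q$. Adding this to \eqref{ddt} yields
\[
\frac{\mathrm{d}}{\mathrm{d}t}\int B(u_t,w_t)\dd\Q+\frac1t\int\frac{w_t^2}{u_t}\dd\Q=\int\big((B_u+2B_w)\,\LL u_t+B_w\,\LL w_t\big)\dd\Q .
\]
The field $F=(B_u+2B_w,\,B_w)$ satisfies $\langle\xi,DF\,\xi\rangle=B''+2a\gamma=u\,(\alpha+\gamma)^2\geqslant0$. By Lemma \ref{mono} the right-hand side is non-positive. Integration in time gives
\[
\int_0^T\!\!\int\frac{w_t^2}{u_t}\dd\Q\,\frac{\mathrm{d}t}t\leqslant\int u_0\log u_0\dd\Q-\int u_T\log u_T\dd\Q .
\]
It remains to let $\varepsilon\downarrow0$, and then $k\to\infty$ in both inequalities. The entropies converge by dominated convergence, because $S_tf_k\leqslant\ell_t+1$. The terms containing $w^2/u$ are handled by Lemma \ref{approx} and Fatou's lemma.\qed

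\subsection{The proof of Proposition \ref{score}}\label{secscore}

Put $u_t\coloneqq S_tf_k$ and $\widetilde u_t\coloneqq u_{\lambda t}$. These functions are bounded and bounded away from zero. Write
\[
\xi\coloneqq\nabla\log u_t,\qquad\eta\coloneqq\nabla\log(u_t/\widetilde u_t),
\]
and let $\|\cdot\|$ be the norm of $L^2(u_t\dd\Q\dd t)$ on $[0,T]\times\R^n$. Both fields have finite norm. Formula \eqref{ibp} gives de Bruijn's identity
\[
\|\xi\|^2=2\int(u_0\log u_0-u_T\log u_T)\dd\Q ,
\]
and also
\begin{align*}
\frac{\mathrm{d}}{\mathrm{d}t}\int u_t\log\frac{u_t}{\widetilde u_t}\dd\Q
&=\int\log\frac{u_t}{\widetilde u_t}\;\LL u_t\dd\Q-\lambda\int\frac{u_t}{\widetilde u_t}\;\LL\widetilde u_t\dd\Q\\
&=-\frac12\int\big\langle\eta,\ \xi-\lambda(\xi-\eta)\big\rangle\,u_t\dd\Q .
\end{align*}
The differentiated quantity vanishes at $t=0$. It is non-negative at $t=T$, because $u_T$ and $\widetilde u_T$ have the same mass. Integrating in time and using the Cauchy--Schwarz inequality, we get $\lambda\,\|\eta\|^2\leqslant|\lambda-1|\,\|\eta\|\,\|\xi\|$. This is \eqref{scoreeq} for the initial datum $f_k$.

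As $k\to\infty$, interior parabolic estimates show that $S_tf_k\to\ell_t$ locally uniformly on $(0,\infty)\times\R^n$, together with the gradients. The entropies converge as in Subsection \ref{secfr}, and Fatou's lemma completes the proof.\qed

\section{The optimality of the results}\label{sec5}

Diffusions on the real line already show that our leading constants cannot be improved. In the first two examples the diffusion behaves like Brownian motion with constant drift.

\begin{proposition}\label{sharp1}
Let $n=1$ and $\Psi(x)=\log\cosh x+\frac12\log2$, and let $P(0)$ be uniform on $[m,m+1]$. As $m\to\infty$, both $H(0)$ and $K\coloneqq\log\sup\ell_0$ equal $2m+O(1)$, and
\begin{equation}\label{profile}
d\big(m+r\sqrt m\,\big)\longrightarrow\Phi(-r)\qquad\text{for every }r\in\R .
\end{equation}
Consequently, \eqref{window} is asymptotically an equality for every $\varepsilon$. Neither the factor $2$ of $K$ in \eqref{intro}, nor the factor $1/\pi$ in \eqref{tveq}, nor the constant $\frac14$ in \eqref{ode} can be lowered.
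\end{proposition}

\begin{proof}
The first assertion holds because $\ell_0=2\cosh^2$ on $[m,m+1]$. Let $\tau$ be the first time at which $X$ hits the origin. We have
\[
X(t)=X(0)-t+W(t)+D(t),\qquad D(t)\coloneqq\int_0^t\big(1-\tanh X(s)\big)\dd s .
\]
On $[0,\infty)$ the function $h(x)=\log(1+\mathrm{e}^{-2x})$ takes values in $[0,\log2]$, and
\[
\LL h=(1-\tanh)\big(\tfrac12+\tfrac32\tanh\big)\geqslant\tfrac12(1-\tanh).
\]
It\^o's formula gives $\E_\PP[D(\tau)]\leqslant2\log2$. So $\tau-m-W(\tau)$ is bounded in probability. It follows that $\tau/m\to1$ in probability, and then that $(\tau-m)/\sqrt m$ converges in law to a standard normal variable.

Let $t=m+r\sqrt m$. The event $\{\tau\leqslant t-m^{1/4}\}$ has probability tending to $\Phi(r)$. Conditionally on it, the law of $X(t)$ tends to $\Q$ in total variation, by the strong Markov property and ergodicity. The event $\{\tau>t+m^{1/4}\}$ has probability tending to $\Phi(-r)$. On it $X(t)\to\infty$ in probability, because the hitting times of the origin from a bounded set are tight. This proves \eqref{profile}.

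The times at which $d$ equals $1-\varepsilon$ and $\varepsilon$ are therefore $m\mp(z+o(1))\sqrt m$. The logarithm of their ratio is $(2z+o(1))/\sqrt m$, and so is the right-hand side of \eqref{window}. A smaller factor of $K$ in \eqref{intro} would improve \eqref{window}, and is thus impossible.

Next, we have $d(s)-d(t)\leqslant\frac12\int_s^t\|\partial_\rho\ell_\rho\|_{L^1(\Q)}\dd\rho$. Using \eqref{profile} at $0$ and at a small $r>0$, we find
\[
\sup_{t>0}\,t\,\|\partial_t\ell_t\|_{L^1(\Q)}\geqslant\big(1-o(1)\big)\sqrt{2m/\pi}=\big(1-o(1)\big)\sqrt{H(0)/\pi}.
\]
Finally, if Theorem \ref{thmA} held with $\vartheta\chi$ in place of $\chi$ for some $\vartheta<1$, then the proof of Corollary \ref{tv} would contradict this bound.
\end{proof}

\begin{proposition}\label{sharp2}
Let $r>1$ and $\theta\in\R$. Suppose that there is a constant $C$ such that
\[
\int\ell_1^{\,r}\exp(\theta\,w_1/\ell_1)\dd\Q\leqslant C\int\ell_0^{\,r}\dd\Q
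\]
for all one-dimensional Ornstein--Uhlenbeck processes with Gaussian initial laws. Then $\theta^2\leqslant4(r-1)$.
\end{proposition}

\begin{proof}
Let $\Psi(x)=\varepsilon x^2/2-vx$ up to a constant, and let $P(0)$ be centered with variance $s$. The normalization of $\Q$ cancels from the inequality. Letting $\varepsilon\downarrow0$, with Fatou's lemma on the left and dominated convergence on the right, we get
\[
\int p(1,x)^r\,\mathrm{e}^{-2(r-1)vx}\,\mathrm{e}^{\theta\,\partial_t\log p(1,x)}\dd x\leqslant C\int p(0,x)^r\,\mathrm{e}^{-2(r-1)vx}\dd x .
\]
Here $p(t,\cdot)$ is the normal density with mean $vt$ and variance $s+t$. The right-hand side is a constant, independent of $v$, times $\exp\big(2(r-1)^2sv^2/r\big)$.

Fix $y\in\R$ and restrict the left-hand integral to $[vy,vy+1]$. Take logarithms, divide by $v^2$, and let $v\to\infty$. The result is
\[
-\frac{r(y-1)^2}{2(1+s)}-2(r-1)y+\theta\,\Big(\frac{y-1}{1+s}+\frac{(y-1)^2}{2(1+s)^2}\Big)\leqslant\frac{2(r-1)^2s}{r}.
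\]
As $s\downarrow0$ this becomes $(r-\theta)\,y^2+2(r-2)\,y+(r+\theta)\geqslant0$. Since $y$ is arbitrary, we must have $(r-2)^2\leqslant r^2-\theta^2$, which is the assertion.
\end{proof}

\begin{remark}
The constants in \eqref{lp} and \eqref{scoreeq} are optimal as well. Take for $\Q$ the standard normal law, and let $P(0)$ be centered normal with a small variance $s$. Then $P(t)$ has variance $\nu(t)=1-(1-s)\mathrm{e}^{-t}$. For fixed $T$ we have $H(0)-H(T)\sim\frac12\log(1/s)$ as $s\downarrow0$. When $t$ and $s/t$ tend to zero,
\[
\E_\PP\big[\Theta(t)^2\big]=\frac{t^2\,\nu'(t)^2}{2\,\nu(t)^2}\to\frac12,\qquad t\,I\big(P(t)\,|\,P(\lambda t)\big)=\frac{t}{\nu(t)}\Big(1-\frac{\nu(t)}{\nu(\lambda t)}\Big)^2\to\Big(1-\frac1\lambda\Big)^2 .
\]
Hence the ratio of the two sides tends to $1$ in \eqref{lp}, and also in \eqref{scoreeq} for each $\lambda\neq1$.
\end{remark}

Reversibility is our only structural hypothesis, and the last proposition shows that it is needed.

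\begin{proposition}
Consider an irreducible Markov chain in continuous time on a finite set, with stationary law $\Q$. If \eqref{exp} holds with $\theta=-2$ for all strictly positive initial laws and all $t>0$, then the chain is reversible.
\end{proposition}

\begin{proof}
Write $\ell_t=\mathrm{e}^{t\mathcal A}f$, where $f=\ell_0$ and $\mathcal A$ is the adjoint of the generator in $L^2(\Q)$. Then $\mathcal A1=\mathcal A^*1=0$. A Taylor expansion at $t=0$ gives
\[
\int\ell_t^2\,\exp\big(-2t\,\mathcal A\ell_t/\ell_t\big)\dd\Q=\|f\|^2+t^2\,\big(\|\mathcal Af\|^2-\langle f,\mathcal A^2f\rangle\big)+O(t^3),
\]
with norms and inner products in $L^2(\Q)$. So the quadratic form in parentheses is non-positive on strictly positive functions. It does not change when a constant is added to $f$, and hence it is non-positive on all functions. Its trace is
\[
\operatorname{tr}(\mathcal A^*\mathcal A)-\operatorname{tr}(\mathcal A^2)=\tfrac12\operatorname{tr}\big((\mathcal A-\mathcal A^*)^*(\mathcal A-\mathcal A^*)\big).
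\]
We conclude that $\mathcal A=\mathcal A^*$.
\end{proof}

\appendix

\section{The proof of Lemma \ref{chi}}\label{app}

The map $z\mapsto4\kappa\int_0^z\mathrm{e}^{2r^2}\dd r$ is an odd diffeomorphism of $\R$. Define $\chi$ by
\[
\chi(u)\coloneqq\kappa\,\mathrm{e}^{2z^2}\qquad\text{when}\qquad u=4\kappa\int_0^z\mathrm{e}^{2r^2}\dd r .
\]
Then $\mathrm{d}u/\mathrm{d}z=4\chi$, so that $\chi'(u)=z$ and $\chi''=1/(4\chi)$. This gives \eqref{ode}, and $\chi$ is even, convex, and at least $\kappa$.

Let $u\geqslant0$, so that $z\geqslant0$. Convexity gives $\chi(u)\leqslant\kappa+uz$. With $\Lambda\coloneqq\log(1+u/\kappa)$ we deduce
\[
2z^2\leqslant\log(1+uz/\kappa)\leqslant\Lambda+\log\max(1,z)\leqslant\Lambda+z/\mathrm{e}.
\]
Hence $z\leqslant\sqrt{\Lambda/2}+1/(2\mathrm{e})\leqslant\sqrt{\Lambda/2}+\frac15$. Substituting this into $\chi(u)\leqslant\kappa+uz$ proves \eqref{chibound}.\qed

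\end{document}
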